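# On Signal Recovery in Sparse Multi-Reference Alignment: Statistical and Computational Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a random signal with about $k$ nonzero entries among $N$ from $n$ randomly shifted copies in Gaussian noise of variance $\sigma^2$. Generic signals need of order $\sigma^6$ copies. Sparsity can lower this to $\sigma^4$, but it has been open whether efficient methods can realize the saving. We answer this question in the low degree polynomial framework. Once $k$ exceeds $\sqrt N$ by a polylogarithmic factor, polynomials of polylogarithmic degree need of order $\sigma^6$ copies, even when they are given the exact power spectrum. For unit amplitudes and prime $N$, we show that order $\sigma^4$ copies suffice statistically up to $k=N^{1-\epsilon}$, and suffice in quasi-polynomial time up to $k=\sqrt N$. The lower bound also covers crystallographic phase retrieval with noiseless intensities.

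## I. Introduction

Multi-reference alignment (MRA) is the problem of estimating a signal from noisy copies that have undergone unknown cyclic shifts. It appears in radar and image registration, and it is the standard simplified model of cryo-electron microscopy (cryo-EM). Formally, for $x\in\mathbb R^{\mathbb Z_N}$ we observe
$$X_j(i)=x_{i-g_j}+\sigma\varepsilon_j(i),\qquad i\in\mathbb Z_N,\ j\in[n],\tag{1}$$
where the $g_j$ are uniform on $\mathbb Z_N$ and the $\varepsilon_j(i)$ are standard Gaussian, all independent.

The early theory concerns generic signals. At high noise these need of order $\sigma^6$ observations, because the second moment of the data reveals only the power spectrum. That many observations suffice in polynomial time, by inverting the third moment [1], [2]. Molecules, however, consist of atoms, and a sparse signal can be determined by its power spectrum up to shift and reflection [3]. The sample size may then drop to order $\sigma^4$ [4], [5], and a similar saving occurs in cryo-EM [6].

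The obstacle is computational. Inverting the power spectrum of a sparse periodic signal is the crystallographic phase retrieval problem. Efficient guarantees such as [7] stop near $k=\sqrt N$, and the cost of the best heuristics grows exponentially with $k^2/N$ in experiments [8]. Bendory, Mickelin and Singer [5] found that each method they examined needs $\sigma^6$ observations, takes exponential time, or handles only very sparse signals. Whether this trade-off is inherent was left open. We know of no average-case lower bound for sparse MRA against a broad class of algorithms.

### A. Summary of Main Results

*1) Computational hardness as a function of sparsity.* Our main result is Theorem 3. If $k\ge\sqrt N\,D^{O(1)}$ and the noise is high, polynomials of degree $D$ do essentially no better than a constant unless $n\ge N^{5/2}\sigma^6/(k^3D^{O(1)})$. This is proved unconditionally. Its extension to all efficient algorithms is the usual low degree heuristic.

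*2) Feasibility.* For unit amplitudes and prime $N$:

- $O(N\sigma^4\log N)$ observations determine the signal for all $N^\epsilon\le k\le N^{1-\epsilon}$ (Theorems 1 and 2).
- The signal can then be computed in time $\exp(O((1+k^2/N)\log^4N))$ (Theorem 4).

Suppressing powers of $N$ in the sample size, the picture is as follows.

| | $\sigma^4\lesssim n\ll\sigma^6$ | $n\gtrsim\sigma^6$ |
|---|---|---|
| $k\le\sqrt N$ | quasi-polynomial time | polynomial time |
| $k\ge N^{1/2+\epsilon}$ | possible, but low degree hard | polynomial time |

### B. Notation

We write $\rho=k/N$, $L=\log N$, $\omega=e^{2\pi\mathrm i/N}$, $\hat x(\xi)=\sum_ix_i\omega^{\xi i}$ and $|x|=\sum_ix_i$. The autocorrelation is $r(t)=\sum_ix_ix_{i+t}$. The $2N$ shifts and reflections of $\mathbb Z_N$ are denoted by $\pi$, and $\pi x$ is called a *copy* of $x$. A method *recovers* $x$ if it outputs a copy with probability $1-o(1)$ as $N\to\infty$. The positive constants $C,c$ depend at most on $\epsilon$ and may change between lines.

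## II. Mathematical Formalism

**Definition 1.** The model $\mathcal P(\kappa)$ consists of the following assumptions.

- **A1 (Atoms).** $N$ is odd and $x=\sum_{m\le M}A_me_{p_m}$, where $M\sim\mathrm{Poisson}(k)$ and the positions $p_m$ are independent and uniform.
- **A2 (Amplitudes).** The $A_m$ are independent copies of a real variable $A$ with $\mathbb EA^2=1$ and $|A|\le\kappa$. They are independent of $M$ and of the positions.
- **A3 (Data).** Given $x$, the observations follow (1).

The sub-model $\mathcal P_1(\epsilon)$ also requires $A\equiv1$, $N$ prime, $N^\epsilon\le k\le N^{1-\epsilon}$ and $\sigma\ge1$.

Assumption A1 is the random atom model of crystallography. Assumption A2 allows signs and continuous amplitudes. Our lower bound holds throughout $\mathcal P(\kappa)$, while our algorithms are analyzed in $\mathcal P_1(\epsilon)$, where the $x_i$ are independent $\mathrm{Poisson}(\rho)$ variables.

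We will use the normalized Fourier coefficients
$$z_\xi=k^{-1/2}\big(\hat x(\xi)-\mathbb E\hat x(\xi)\big).$$
The centering affects only $\xi=0$, and $z_{-\xi}=\bar z_\xi$.

## III. Main Results

### A. A Simple Moment Method

In $\mathcal P_1(\epsilon)$ the correlations of $x$ are integers, so they can be estimated and then rounded.

**Theorem 1.** *In $\mathcal P_1(\epsilon)$ the following can be done in polynomial time.*

- *(A) If $n\ge CN\sigma^4L$, compute $r$ exactly with probability $1-o(1)$.*
- *(B) If $n\ge CN\sigma^6L$, recover $x$.*

Part (B) is the known frequency marching method [2]. Part (A) raises three questions.

**Question 1.** Does $r$ determine $x$ when $k\gg\sqrt N$?

**Question 2.** Can an efficient method then succeed with $n\ll\sigma^6$?

**Question 3.** How quickly can $x$ be computed from $r$?

### B. Information Theoretic Feasibility: Answer to Question 1

**Theorem 2.** *In $\mathcal P_1(\epsilon)$, with probability $1-o(1)$, every nonnegative integer vector with autocorrelation $r$ is a copy of $x$.*

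We need this statement to show that the barrier below is computational. We know of no published proof in this range of $k$, so we give one in Appendix C.

*Main idea behind the proof of Theorem 2.* Suppose a second solution is far from every copy of $x$. Then a small random sample of its atoms, together with half of the atoms of $x$, predicts many atoms in the other half. The sample is too short to describe so much independent randomness.

### C. Limits of Low Degree Polynomials: Answer to Question 2

*1) Reduction to an estimation problem.* Fix distinct nonzero frequencies $\zeta_1,\zeta_2,\zeta_3$ with sum zero, for example $1,2,-3$, and put
$$T=z_{\zeta_1}z_{\zeta_2}z_{\zeta_3}.$$
This is an entry of the bispectrum. Its real part, the classical triplet invariant [17], is the same for all copies of $x$.

**Lemma 1.** *Suppose $k\ge\kappa^2$. A method that recovers $x$ yields an estimator of $\operatorname{Re}T$ with mean squared error $o(1)$.*

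*2) Background on the low degree framework.* Polynomials of polylogarithmic degree capture many efficient methods, including typical spectral ones. Their failure is widely used as evidence of hardness [9], [10], although there are exceptions [13].

We allow a larger class than polynomials in the data. Let $\mathcal V_D$ consist of the real polynomials of degree at most $D$ in the $X_j(i)$, in $z_0$, and in the *exact* intensities $|z_\xi|^2$. An intensity counts as degree two. The coefficients may depend on all model parameters.

*3) Main result.*

**Theorem 3.** *Consider $\mathcal P(\kappa)$. Let $D\ge1$ and $\gamma=(2D)^{-66}$, and suppose that*
$$k\ge\frac{\kappa^2\sqrt N}{\gamma},\qquad \sigma^2\ge\frac{k}{\gamma\sqrt N},\qquad n\le\gamma\,\frac{N^{5/2}\sigma^6}{k^3}.\tag{2}$$
*Then $\operatorname{Var}(\operatorname{Re}T)=\frac12+O(N^{-1/4})$, and every $f\in\mathcal V_D$ satisfies*
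$$\mathbb E(f-\operatorname{Re}T)^2\ge\operatorname{Var}(\operatorname{Re}T)-4N^{-1/2}.$$

**Corollary 1.** *In $\mathcal P_1(\epsilon)$, let $k\ge N^{1/2+\epsilon}$ and $\sigma^2\ge N^{3/2}$. Throughout the range*
$$CN\sigma^4L\le n\le N^{5/2-\epsilon}\sigma^6/k^3,$$
*the signal can be recovered, but every polynomial of degree at most $N^{\epsilon/66}/2$ estimates $\operatorname{Re}T$ with mean squared error at least $\frac12-o(1)$. A cubic polynomial has error $o(1)$ once $n\gg N^3\sigma^6/k^3$.*

Thus the low degree sample complexity has exponent exactly six in $\sigma$.

**Remark 1.** With $n=0$, Theorem 3 concerns crystallographic phase retrieval from all the intensities, without noise. It places the barrier at $k=\sqrt N$ up to logarithms, in agreement with the experiments of [8].

**Remark 2 (Comparison with previous work).** The cumulant bound of Schramm and Wein [10] draws its strength from additive noise. Here the power spectrum becomes noiseless as $n/\sigma^4\to\infty$. We follow Sohn and Wein [11] in expanding over the underlying independent variables, including the signal. We share with [12] the aim of finding an almost orthonormal basis. The Poisson diagram formula [15] and Appell polynomials [16] are classical. What is new is the basis adapted to MRA and the operator norm bound of Lemma 3.

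*Main idea behind the proof of Theorem 3.* The Fourier coefficients of a random set of atoms are nearly Gaussian, and for a Gaussian signal the intensities say nothing about the phases. We expand the estimator in polynomials that would be nearly orthonormal in the Gaussian case. The second moments of the data are absorbed into the exact intensities. The remaining corrections are indexed by graphs, and each carries a power of $\sqrt N/k$, $k/(\sigma^2\sqrt N)$ or $nk^3/(N^{5/2}\sigma^6)$. Isolated components of these graphs would contribute large factors, but they only shift means, and the Appell construction removes them.

### D. An Algorithm for the Regime $k\lesssim\sqrt N$: Answer to Question 3

We use the superposition method of crystallography [18]. Put $R(t)=r(t)-2\rho|x|+\rho k$, which can be computed from $r$ because $|x|^2=\sum_tr(t)$.

**Algorithm 1.** Let $J=\lceil C(1+k^2/N)L^3\rceil$. For each $(s_1,\dots,s_J)\in\mathbb Z_N^J$:

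1. Round $J^{-1}\sum_{j:\,s_j\ne i}R(i-s_j)$ to the nearest integer, for every $i$.
2. Return the resulting vector if it is nonnegative and has autocorrelation $r$.

**Theorem 4.** *In $\mathcal P_1(\epsilon)$, Algorithm 1 recovers $x$ from $r$ in time $\exp(O((1+k^2/N)L^4))$.*

## IV. Discussion

Beyond $k=\sqrt N$, sparsity lowers the statistical cost of MRA from $\sigma^6$ to $\sigma^4$, but it does not lower the exponent for low degree polynomials. Several points remain open. We have not optimized the exponent 66, and Theorem 4 suggests that the true critical degree is about $k^2/N$. The two bounds on $n$ for polynomials in Corollary 1 differ by a factor $N^{1/2+\epsilon}$.

Theorem 3 is not a lower bound against all algorithms. For integer amplitudes, $r$ defines a cyclotomic norm equation, which can be attacked by factoring and lattice reduction [14]. Polynomials do not capture that route. The evidence is therefore strongest for continuous amplitudes, which Theorem 3 covers but Theorems 1, 2 and 4 do not.

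## Appendix A. Proof Preliminaries

### A. General Technical Facts

**Fact 1 (Freedman [20]).** A martingale started at zero, with increments bounded by $b$ and predictable variation at most $v$, ends at a value $O(\sqrt{vL}+bL)$ with probability at least $1-N^{-20}$.

**Fact 2 (Schur test).** A nonnegative matrix with row sums at most $R_1$ and column sums at most $R_2$ has operator norm at most $\sqrt{R_1R_2}$.

### B. Facts on $\mathcal P_1(\epsilon)$

Put $y=x-\rho$, so that $R(t)=\sum_iy_iy_{i+t}$, and let $B=(1+k/\sqrt N)L$.

**Lemma 2.** *With probability $1-o(1)$, the signal is* regular*, meaning that:*

- *(R1) $\max_ix_i\le C$, $\ |x|=k+O(\sqrt{kL})$, and $\sum_ix_i(x_i-1)\le kN^{-c}$;*
- *(R2) $\max_\xi|\hat y(\xi)|^2\le CkL$;*
- *(R3) $|\langle y,\pi y\rangle|\le CB$ for every $\pi$ other than the identity;*
- *(R4) $\big|\sum_{s\ne i}R(i-s)y_s-kx_i\big|\le kN^{-c}$ for every $i$.*

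The proof is in Appendix F.

### C. The Diagram Formula

For a multiset $\nu$ of frequencies, we call its elements *legs* and treat repeated legs as distinguishable. We write $|\nu|$ for their number, $\nu!=\prod_\xi\nu_\xi!$ and $t^\nu=\prod_\xi t_\xi^{\nu_\xi}$. With $h_t(p,A)=k^{-1/2}A\sum_\xi t_\xi\omega^{\xi p}$, define $U_\nu$ by
$$\mathcal E(t):=e^{-k\mathbb Eh_t}\prod_{m\le M}\big(1+h_t(p_m,A_m)\big)=\sum_\nu\frac{t^\nu}{\nu!}U_\nu .$$

A *marked partition* divides a set of legs into blocks, each declared closed or open.

- A closed block of size $d$ must have $d\ge2$ and frequency sum zero. Its weight is $k^{1-d/2}\mathbb EA^d$.
- An open block of size $d$ has weight $k^{(1-d)/2}\mathbb EA^{d+1}$. It *outputs* one leg, whose frequency is the sum over the block.

The *excess* of a block is $d-2$ if it is closed and $d-1$ if it is open. By A2, a block of excess $q$ has weight at most $(\kappa^2/k)^{q/2}$ in absolute value.

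**Fact 3 (cf. [15]).** We have $\mathbb E[U_\nu\bar U_{\nu'}]=\nu!\,1\{\nu=\nu'\}$. Moreover, $\mathbb E[z^\mu\bar U_\nu]$ equals $\nu!$ times the sum, over marked partitions of $\mu$ with output $\nu$, of the product of the block weights.

*Proof.* The Poisson formula $\mathbb E\prod_m\psi(p_m,A_m)=e^{k(\mathbb E\psi-1)}$ gives $\mathbb E[\mathcal E(t)\overline{\mathcal E(t')}]=\exp(\sum_\xi t_\xi\bar t'_\xi)$ and
$$\mathbb E\big[e^{\sum_\xi t'_\xi z_\xi}\,\overline{\mathcal E(t)}\big]=\exp\Big(k\,\mathbb E\big[e^{h_{t'}}-1-h_{t'}\big]+k\,\mathbb E\big[(e^{h_{t'}}-1)\bar h_t\big]\Big).\tag{3}$$
Compare coefficients. The two terms in the exponent generate the closed and the open blocks. ∎

## Appendix B. Proof of Theorem 1

Assume (R1). Subtract $\sigma^21\{t=0\}$ from $X_j(i)X_j(i+t)$. From $X_j(i)X_j(i+t)X_j(i+t')$, subtract $\sigma^2$ times the remaining factor for each coinciding pair of indices. Summing over $i$ gives unbiased estimates of the correlations of $x$ of orders $d=2$ and $d=3$.

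Each summand has variance $O(\sigma^{2d})$ and depends on only $O(1)$ others. A mean over $CN\sigma^{2d}$ observations is therefore within $1/4$ of the truth with probability at least $0.9$. Taking the median of $CL$ such means and rounding gives all the correlations exactly, with probability $1-o(1)$. This proves (A).

For (B), $x$ is a nonconstant integer vector and $N$ is prime. Hence $\prod_{\xi\neq0}\hat x(\xi)$ is a nonzero integer, and $|\hat x(\xi)|\ge|x|^{-N}$. The third-order correlations give $\hat x(1)\hat x(\xi)\overline{\hat x(\xi+1)}$ for every $\xi$. These determine all phases from the phase of $\hat x(1)$, and going once around $\mathbb Z_N$ determines that phase modulo $2\pi/N$. This recovers $x$ up to a shift, and polynomially many bits of precision suffice. ∎

## Appendix C. Proof of Theorem 2

Let $x'$ be a nonnegative integer vector with autocorrelation $r$ that is not a copy of $x$. Then $|x'|=|x|$ and $\|x'\|_2=\|x\|_2$. Also, $y'=x'-\rho$ satisfies $|\hat y'|=|\hat y|$.

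### A. Nearby Solutions

Suppose $\Delta=\pi x'-x$ has $\|\Delta\|_2^2\le2k/L^2$ for some $\pi$. There are at most $(2N+1)^{2k/L^2}=e^{O(k/L)}$ such integer vectors.

Fix one. It is nonzero and sums to zero, and $N$ is prime, so $\hat\Delta(\xi)\ne0$ for all $\xi\ne0$. Hence $|\hat x+\hat\Delta|^2=|\hat x|^2$ imposes $(N-1)/2$ independent affine equations on $x$. As in [19], these determine $(N-1)/2$ coordinates from the others, so they hold with probability at most $e^{-\rho(N-1)/2}$. A union bound rules out this case.

### B. Distant Solutions

Now let $x$ be regular, and suppose that every overlap $o_\pi=\langle x,\pi x'\rangle$ is at most $\|x\|_2^2-k/L^2$. Put $\theta=L^{-3}$ and $\tau=k/(10L^8)$.

Let $p$ and $q$ be independent thinnings of $x'$ that keep each atom with probability $\theta$. Let $h$ keep each atom of $x$ with probability $1/2$. With $g=h-\rho/2$, define
$$w(i)=\sum_{a,b}(p_a-\theta\rho)(q_b-\theta\rho)\,g(i-a+b).$$
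We claim that, given $x$ and $x'$, the following holds with probability $1-o(1)$.

> (∗) We have $|p|,|q|\le2\theta k$. The set $\{w\ge\tau\}$ has at most $kL^{19}$ sites, and at least $k/(8L^2)$ of them are occupied by $x-h$.

The claim finishes the proof. Indeed, unconditionally $x-h$ is a $\mathrm{Poisson}(\rho/2)$ vector independent of $h$. For fixed $p,q,h$, the probability of (∗) is thus at most $(CL^{21}\rho)^{k/(8L^2)}\le e^{-ck/L}$. There are only $e^{O(k/L^2)}$ admissible pairs $(p,q)$. So the probability that (∗) holds for some pair is $o(1)$, and the same must be true of the probability that $x$ is regular and has a distant solution.

*1) Size of the set.* The bounds on $|p|$ and $|q|$ follow from Chebyshev's inequality. By (R2), each Fourier coefficient of $p-\theta\rho$ and of $q-\theta\rho$ has second moment $O(kL)$. Since $\|g\|_2^2\le Ck$, Parseval's identity gives $\mathbb E\|w\|_2^2\le Ck^3L^2$. Markov's inequality gives the bound $kL^{19}$.

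*2) Good sites.* Call $\pi$ *big* if $o_\pi\ge kL^{-11}$. By (R2), $\sum_\pi\langle y,\pi y'\rangle^2\le Ck^2L$, so there are $O(L^{23})$ big maps. Put $u=\sum_{\rm big}\pi^{-1}x$. Then (R1) and (R3) give $\sum_iu_i(u_i-1)\le kN^{-c}$, and so
$$\sum_{\rm big}o_\pi=\langle x',u\rangle\le|x'|+\|x'\|_2\,\|(u-1)_+\|_2\le k(1+N^{-c}).$$
With $\Lambda_i=\sum_{\rm big}(\pi x')_i\,o_\pi$, it follows that
$$\sum_ix_i\Lambda_i=\sum_{\rm big}o_\pi^2\le k^2(1-L^{-2}+N^{-c}).$$
Hence at least $k/(3L^2)$ sites have $x_i=1$ and $\Lambda_i\le k(1-L^{-2}/2)$. With probability $1-o(1)$, at least $k/(7L^2)$ of these also have $h_i=0$. Call the latter sites *good*.

*3) The value of $w$ at good sites.* Put $\alpha=p-\theta x'$, $\beta=q-\theta x'$ and $\varphi_\pi=\langle g,\pi y'\rangle$. Let $\alpha_\pi$ be $\pi\alpha$ if $\pi$ is a shift and $\pi\beta$ if it is a reflection. Expanding the definition of $w$,
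$$w(i)=\theta^2\sum_sR(i-s)g(s)+\theta\sum_\pi\alpha_\pi(i)\varphi_\pi+\sum_{a,b}\alpha_a\beta_b\,g(i-a+b).$$
For fixed $i$, the $\alpha_\pi(i)$ are independent and centered. They have variance at most $\theta(\pi x')_i$ and are bounded below by $-\theta(\pi x')_i$.

By (R3), (R4) and Hoeffding's inequality over $h$, two estimates hold with probability $1-o(1)$. First, $\sum_sR(i-s)g(s)=k/2+O(kN^{-c})$ at all good sites. Second, $\varphi_\pi=o_\pi/2+O(kN^{-c})$ for all $\pi$. In particular, $\varphi_\pi>0$ for big $\pi$. At a good site, the first term and the big part of the second term therefore sum to at least
$$\theta^2\big(k/2-\Lambda_i/2-O(kN^{-c})\big)\ge2\tau .$$

Let $Z(i)$ denote the rest of $w(i)$. We have $\sum_\pi\varphi_\pi^2\le Ck^2L$ by (R2), and $r(t)\le kN^{-c}$ for $t\ne0$ by (R3). Thus, given $h$,
$$\mathbb E\sum_ix_iZ(i)^2\le2\theta^3\sum_{\text{not big}}o_\pi\varphi_\pi^2+2\theta^2\sum_{i,s}x_i\,r(i-s)g(s)^2\le Ck^3L^{-19}.$$
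The expected number of good sites with $|Z(i)|>\tau$ is therefore $O(k/L^3)$. All other good sites have $w(i)\ge\tau$, which proves (∗). ∎

## Appendix D. Proof of Theorem 3 and Corollary 1

### A. Reduction to Invariant Polynomials

Put $s=k/(N\sigma^2)$. For $\xi\ne0$ we can write
$$\hat X_j(\xi)=\sigma\sqrt N\,\omega^{\xi g_j}v_{j,\xi},\qquad v_j=\sqrt s\,z+w_j .$$
Here the $w_{j,\xi}$ are standard complex Gaussian variables. They are independent of $x$, of the shifts, and of one another, except that $w_{j,-\xi}=\bar w_{j,\xi}$.

Call a multiset *symmetric* if $\mu_\xi=\mu_{-\xi}$ for all $\xi$. Call it *balanced* if it has no zero leg and its legs sum to zero. Let $\mathcal I$ be the set of tuples $a=(\mu,\alpha_1,\dots,\alpha_n)$ with $\mu$ symmetric, each $\alpha_j$ balanced, and at most $D$ legs in total. Write $a!=\mu!\prod_j\alpha_j!$ and $a_0=\mu_0$.

Replace $f$ by its conditional expectation given $x$ and the $w_j$. This does not increase its error. Averaging over the shifts removes all unbalanced monomials, and averaging over the noise at frequency zero leaves a polynomial in $z_0$. So we may assume that $f$ lies in the span of the monomials $z^\mu\prod_jv_j^{\alpha_j}$ with $a\in\mathcal I$.

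### B. Two Families of Polynomials

Define ${:}z^\mu{:}$, ${:}w^\beta{:}$ and $[v^\alpha]$ as the coefficients of $t^\mu/\mu!$, $t^\beta/\beta!$ and $t^\alpha/\alpha!$ in, respectively,
$$e^{\sum t_\xi z_\xi-\frac12\sum t_\xi t_{-\xi}},\qquad e^{\sum t_\xi w_\xi-\frac12\sum t_\xi t_{-\xi}},\qquad e^{\sum t_\xi v_\xi-\frac12\sum(1+s|z_\xi|^2)t_\xi t_{-\xi}} .$$
In the last two, $\xi=0$ is omitted. For $a\in\mathcal I$ set
$$F_a={:}z^\mu{:}\prod_j[v_j^{\alpha_j}],\qquad u_a=\frac{U_\mu\prod_j{:}w_j^{\alpha_j}{:}}{\sqrt{a!}} .$$

Each $F_a$ is its leading monomial plus monomials indexed by $\mathcal I$ that have fewer legs, or equally many legs but fewer in the $\alpha_j$. Hence $f$ lies in the span of the $F_a$. The $u_a$ are orthonormal, by Fact 3 and the orthogonality of Hermite polynomials. We add one further index $\zeta$, with $u_\zeta=U_{\{\zeta_1,\zeta_2,\zeta_3\}}$ and no zero legs.

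Factoring the third generating function gives
$$[v_j^{\alpha}]=\sum_{\Gamma\subseteq\alpha}s^{|\Gamma|/2}c_\Gamma\,z^\Gamma\,{:}w_j^{\alpha\setminus\Gamma}{:}\,.\tag{4}$$
Here $c_\Gamma$ is the sum of $(-1)^{\#\text{pairs}}$ over the partial matchings of $\Gamma$ that pair opposite frequencies. Thus $|c_\Gamma|\le D^{|\Gamma|}$ and, crucially, $c_{\{\xi,-\xi\}}=0$.

Call the legs of $\mu$ *spectral*. A *diagram* on $a$ consists of two choices.

1. For each $j$, choose a set $\Gamma_j\subseteq\alpha_j$ of *signal* legs. The other legs of $\alpha_j$ are *noise* legs.
2. Choose a marked partition of the spectral and signal legs in which no closed block consists of exactly two spectral legs.

The weight of the diagram is $\prod_js^{|\Gamma_j|/2}c_{\Gamma_j}$ times the product of the block weights. Its output is $b=(\nu,\alpha_1\setminus\Gamma_1,\dots,\alpha_n\setminus\Gamma_n)$, where $\nu$ is the output of the partition.

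The factor $e^{-\frac12\sum t_\xi t_{-\xi}}$ cancels exactly the excluded blocks in (3). So Fact 3 and (4) give
$$\mathbb E[F_a\bar u_b]=\sqrt{b!}\sum_{\text{diagrams on }a\text{ with output }b}\text{weight}.\tag{5}$$
For $b\in\mathcal I\cup\{\zeta\}$, each $\Gamma_j$ is balanced. Hence, in a diagram of nonzero weight, *each nonempty $\Gamma_j$ has at least three legs*.

### C. Removing Isolated Clusters

Pair the nonzero legs of $\mu$ into *edges* $\{\xi,-\xi\}$. The *units* of $a$ are its edges, its zero legs, and its nonempty $\alpha_j$, which we call *samples*. Any set of units is again an element of $\mathcal I$. Define $P_a$ recursively by
$$F_a=\sum_{a'}\mathbb E[F_{a\setminus a'}]\,P_{a'},$$
where $a'$ runs over the subsets of the units of $a$. The $P_a$ have the same span as the $F_a$.

In a diagram, link two units if they have legs in a common block. Call a connected cluster of units *isolated* if it has no open block and no noise leg. By (5), $\mathbb EF_a$ is the total weight of the diagrams whose clusters are all isolated. Weights multiply over clusters, and every diagram splits uniquely into its isolated and non-isolated clusters. By induction on the number of units, (5) holds with $P_a$ in place of $F_a$ when the sum is restricted to *diagrams with no isolated cluster*.

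**Lemma 3.** *For $a\in\mathcal I$ and $b\in\mathcal I\cup\{\zeta\}$, put*
$$K_{ab}=N^{(a_0-b_0)/4}\Big(\frac{\mathbb E[P_a\bar u_b]}{\sqrt{a!}}-1\{a=b\}\Big).$$
*Under (2), the matrix $(K_{ab})_{a,b\in\mathcal I}$ has operator norm at most $1/2$. The column $(K_{a\zeta})_{a\in\mathcal I}$ has Euclidean norm at most $N^{-1/4}/2$.*

*Proof.* Call a leg *idle* if it is a noise leg, or a spectral leg that forms an open block by itself. Call it *active* otherwise. The diagram with no active legs accounts exactly for the term $1\{a=b\}$.

*Shapes.* Take any other diagram and number its active legs $1,\dots,\ell$. The units that contain active legs are of five kinds:

- zero legs, $Z$ in number;
- full edges, with both legs active, $E$ in number;
- half edges, with one leg active, $H$ in number;
- old samples, which also have noise legs, $W_{\rm o}$ in number;
- new samples, which have none, $W_{\rm n}$ in number.

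The *shape* of the diagram records the partition of the active legs into units and the kind of each unit. It also records their partition into blocks, and whether each block is closed, open with sum zero, or open with nonzero sum. There are at most $(15D^2)^\ell$ shapes with $\ell$ active legs.

Fix a shape that occurs. Let it have $G$ signal legs, $V$ closed blocks and $O$ open blocks of active legs, of which $O_0$ have sum zero. Then $\ell=Z+2E+H+G$, the total excess is $q=\ell-2V-O$, and $a_0-b_0=Z-O_0$. The index $b$ consists of the idle legs of $a$ and at most $\ell$ further legs, so $b!/a!\le D^\ell$. Each diagram of this shape therefore contributes to $|K_{ab}|$ at most
$$\bar w=D^{3\ell/2}\,s^{G/2}\,(\kappa^2/k)^{q/2}\,N^{(Z-O_0)/4}.$$

*Row and column counts.* Given $a$, there are at most $D^\ell$ numbered diagrams of this shape.

Given $b$, we can specify $a$ as follows. Choose the leg of $b$ that each open block outputs, the leg of $b$ that completes each half edge, and the index of each old sample. This gives at most $D^{2\ell}$ choices. Choose the indices of the new samples, in at most $n^{W_{\rm n}}$ ways. It remains to choose the frequencies of the active legs.

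View the active legs as the edges of a bipartite multigraph between their units and their blocks, and let $Y$ be its number of components. The frequency sum at every vertex is now prescribed. The values outside a spanning forest determine the rest, so there are at most $N^d$ choices, where
$$d=\ell-(Z+E+H+W_{\rm o}+W_{\rm n})-(V+O)+Y .$$
By Fact 2, the contribution of the shape has operator norm at most $\bar w\,D^{2\ell}(n^{W_{\rm n}}N^d)^{1/2}$.

*Powers of $N$.* Put $\eta=s\sqrt N$. Condition (2) says that $\kappa^2/k\le\gamma N^{-1/2}$, $\eta\le\gamma$ and $n\eta^3\le\gamma N$. Since $G\ge3W_{\rm n}$, substitution gives
$$s^G(\kappa^2/k)^qN^{(Z-O_0)/2}\,n^{W_{\rm n}}N^d\le\gamma^{G/3+q}\,N^{e},\qquad e=Y-W_{\rm o}-\frac{H+O+O_0}{2}.$$

We claim that $e\le0$. Call half edges and open blocks *terminals*. No cluster is isolated, so each component contains an old sample or a terminal. Within a component, the frequency sums of the open blocks add up to the frequencies of the active legs of the half edges. Those frequencies are nonzero. Hence a component with exactly one terminal has an open block of sum zero, which is counted in both $O$ and $O_0$. Every component thus contributes at least one to $W_{\rm o}+(H+O+O_0)/2$, and the claim follows.

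If $b=\zeta$, there are no noise legs, and $b$ contains neither a zero leg nor two opposite legs. So $W_{\rm o}=O_0=0$ and $H+O=3$. Each component needs two terminals, so $Y=1$ and $e=-1/2$.

*Powers of $\gamma$.* A block of active legs with excess zero is a closed pair or an open singleton. In either case it contains a signal leg. Every other block has size at most three times its excess. Hence $\ell\le2G+3q\le6(G/3+q)$.

A shape therefore contributes at most $D^{7\ell/2}\gamma^{\ell/12}N^{e/2}$ in norm. Summing over shapes,
$$\sum_{\ell\ge1}\big(15D^{11/2}\gamma^{1/12}\big)^\ell=\sum_{\ell\ge1}\big(15\cdot2^{-11/2}\big)^\ell\le\frac12 .$$
The column $\zeta$ gains the extra factor $N^{-1/4}$. ∎

### D. Conclusion

Write $f-\mathbb Ef=\sum_a\theta_aN^{a_0/4}P_a/\sqrt{a!}$. For $b\in\mathcal I$,
$$\mathbb E[(f-\mathbb Ef)\bar u_b]=N^{b_0/4}\Big(\theta_b+\sum_a\theta_aK_{ab}\Big).$$
Bessel's inequality and Lemma 3 give $\operatorname{Var}f\ge\|\theta\|_2^2/4$. Applying Lemma 3 again,
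$$|\mathbb E[(f-\mathbb Ef)\bar u_\zeta]|=\Big|\sum_a\theta_aK_{a\zeta}\Big|\le N^{-1/4}\sqrt{\operatorname{Var}f}.$$

Next, Fact 3 gives $\mathbb E[T\bar u_\zeta]=1$. The six frequencies $\pm\zeta_i$ are distinct, so exactly one partition into closed pairs contributes to $\mathbb E|T|^2$, with weight one. There are at most 26 other contributing partitions, each of weight at most $\kappa^2/k$. Therefore
$$\mathbb E|T-u_\zeta|^2\le26\kappa^2/k\le N^{-1/2}.$$
Since $\bar u_\zeta=U_{\{-\zeta_1,-\zeta_2,-\zeta_3\}}$ is orthogonal to $u_\zeta$, the variable $\operatorname{Re}u_\zeta$ has variance $1/2$. This proves the statement about $\operatorname{Var}(\operatorname{Re}T)$.

It also shows that $|\operatorname{Cov}(f,\operatorname{Re}T)|\le2N^{-1/4}\sqrt{\operatorname{Var}f}$. Consequently,
$$\mathbb E(f-\operatorname{Re}T)^2\ge\operatorname{Var}(\operatorname{Re}T)-4N^{-1/4}\sqrt{\operatorname{Var}f}+\operatorname{Var}f\ge\operatorname{Var}(\operatorname{Re}T)-4N^{-1/2}.$$
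This proves Theorem 3. ∎

*Proof of Corollary 1.* Recovery follows from Theorems 1(A) and 2. The bound on the degree gives $\gamma\ge N^{-\epsilon}$, so (2) holds. Finally, $n^{-1}k^{-3/2}\sum_j\prod_{i\le3}\hat X_j(\zeta_i)$ is unbiased for $T$ given $x$, and its mean squared error is $O(1/(ns^3))$. ∎

## Appendix E. Proof of Theorem 4

Let $x$ be regular, and draw $s_1,\dots,s_J$ independently from the distribution $x/|x|$. By (R1), (R2) and (R4),
$$\frac1{|x|}\sum_{s\ne i}R(i-s)x_s=\frac1{|x|}\Big(\sum_{s\ne i}R(i-s)y_s+\rho\big(\hat y(0)^2-R(0)\big)\Big)=x_i+o(1).$$
The terms averaged in step 1 are $O(B)$ by (R3), and $J\ge CB^2L$. Hoeffding's inequality shows that, with positive probability, step 1 returns $x_i$ for every $i$. So some tuple passes step 2. By Theorem 2, every vector that passes is a copy of $x$. The running time is $N^{J+O(1)}$. ∎

## Appendix F. Proof of Auxiliary Lemmas

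*Proof of Lemma 1.* Fact 3 gives $\mathbb E|T|^4\le C$. Suppose recovery fails with probability at most $\delta>0$. Compute $\operatorname{Re}T$ from the output and truncate it at $\pm\delta^{-1/4}$. By the Cauchy–Schwarz inequality, the mean squared error is $O(\sqrt\delta)$. ∎

*Proof of Lemma 2.* Choose a constant $m$ with $\rho^m\le N^{-20}$, and condition on $\max_ix_i\le m$. The coordinates remain independent, and their means change by $O(N^{-19})$. This change is negligible in every sum below. So we may treat the $y_i$ as centered and bounded, with variance $O(\rho)$. Fact 1 and Markov's inequality give (R1) and (R2).

Let $\phi$ be a permutation of $\mathbb Z_N$, and let $I$ be a set containing none of its fixed points. The pairs $\{s,\phi(s)\}$ with $s\in I$ form a multigraph of maximum degree two, so they split into three matchings. Applying Fact 1 to each matching gives
$$\Big|\sum_{s\in I}y_sy_{\phi(s)}\Big|\le CB\tag{6}$$
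with probability $1-O(N^{-20})$. This proves (R3), since a reflection has only one fixed point.

For (R4), take $i=0$ by translation invariance. Separating the terms with repeated indices,
$$\sum_{s\ne0}R(-s)y_s=\sum_{s\ne0}\sum_uy_{u-s}y_uy_s=y_0\sum_{s\ne0}y_s^2+\sum_{s\ne0}y_s^2y_{2s}+Q,$$
where $Q$ collects the terms with three distinct indices. By (R1), the first term is $kx_0+O(kN^{-c})$. The second is at most $m\sum_{s\ne0}(y_s+2\rho)(y_{2s}+2\rho)$ in absolute value, which is $O(B+\rho k)$ by (6).

To bound $Q$, reveal the coordinates one at a time. The increment at coordinate $j$ is $y_j$ times three sums of the form (6) in earlier coordinates. Stop this martingale if one of those sums exceeds $CB$. Fact 1 then gives $Q=O(B\sqrt{kL})\le kN^{-c}$. A union bound over $i$ and $j$ completes the proof. ∎
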